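\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\IM}{Im}
\newcommand{\stage}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip\noindent}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

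\begin{document}

{\Large\bf
\begin{flushleft}
Spectral multiplicity of selfadjoint operators\\
on infinite trees with standard interface conditions
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}}

\begin{abstract}
\noindent
Simonov and Woracek expressed the multiplicity of the singular spectrum on a finite star-graph through the overlaps of the spectral measures of its edges. We prove an exact formula of this kind on every countable tree. Vertices of infinite degree are allowed, and no symmetry is assumed. For bounded Jacobi matrices on a given locally finite tree we then determine, up to unitary equivalence, all singular continuous parts which occur. We also show that on every such tree a nonconstant i.i.d.\ potential, for instance a Bernoulli potential, makes the singular continuous spectrum simple. On locally finite graphs with cycles a formula with matrix measures holds, while the scalar one fails on each of them.
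\end{abstract}
\begin{flushleft}
{\small{\bf AMS MSC 2020:} 34\,B\,45, 34\,B\,20, 47\,B\,25, 47\,B\,36, 47\,B\,80}
\end{flushleft}

\section{Introduction}

This paper is about the spectral multiplicity of operators on trees, possibly with infinitely many vertices, whose edges are joined by standard interface conditions.

The model to keep in mind is a Schr\"odinger operator on a locally finite metric tree. It is given by the following data:
\begin{enumerate}[$(1)$]
\item Inner edges. These are compact intervals which join two vertices and carry a real integrable potential.
\item Leads, if any. These are intervals $[0,e)$ attached to a vertex at $0$. They carry a real potential in $L^1_{\rm loc}([0,e))$, and a boundary condition at $e$ in the limit circle case.
\item At each vertex the standard condition: the function is continuous, and its outgoing derivatives add up to zero.
\end{enumerate}
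Let $A$ act as $-d^2/dx^2+q$ on the largest domain in $L^2$ compatible with these data, and assume that $A$ is selfadjoint. A Dirichlet condition at one vertex splits the tree into branches. Each branch has a scalar Weyl function, and with it a scalar spectral measure. We want to read off the multiplicity of the spectrum of $A$ from these measures.

For one vertex with finitely many leads this was done by Simonov and Woracek \cite[Theorem~4.1]{SW14}, who extended a theorem of Kac \cite{Kac}. Where the singular parts of $r\geq1$ of the measures overlap, the multiplicity is $r-1$, and all other singular spectrum is simple. Informally, our main result says that on an arbitrary tree:
\begin{enumerate}[{\rm(I)}]
\item Singular spectrum of the branch measures is retained by $A$ exactly where two branches at a common vertex overlap.
\item Its multiplicity is a sum over the vertices. A vertex at which $r\geq1$ of the branches pointing away from a suitable root overlap contributes $r-1$.
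\item All other singular spectrum is simple.
\end{enumerate}
We obtain the multiplicity of the absolutely continuous spectrum as well. Since we work with boundary relations, the theorem of \cite{SW14} is included in full, and so are stars with infinitely many edges and Jacobi matrices on trees. For Jacobi matrices we use the formula to find all multiplicity functions which the singular continuous spectrum can have on a given tree, and the one which it has under a random potential.

Let us place this among earlier results. Finite couplings with generic interface conditions are treated in \cite{SW24}. For Jacobi matrices on a finite graph with $n\geq2$ half-lines attached, Levi \cite{Levi} bounded the singular continuous multiplicity by $n$. Levi and Malinovitch \cite{LM} lowered the bound to $n-1$, using eigenfunction expansions, and showed that it is attained on some such graph. Vector forms of the Aronszajn--Donoghue theorem are known for finite rank perturbations \cite{LT} and for trace class perturbations \cite{LST}. On an infinite tree, however, decoupling all edges is in general not even a compact perturbation.

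For eigenvalues, the role of vertices with several resonating branches goes back to Parter \cite{Parter} and Wiener \cite{Wiener}; see Salez \cite{Salez} for infinite trees. Orthogonal decompositions indexed by the vertices are known for radially symmetric trees \cite{NS,Breuer} and for Jacobi matrices arising from multiple orthogonality \cite{DY}. Our proof uses a filtration in the spirit of these decompositions. At a single vertex it follows the rank one approach to Kac' theorem due to Simon \cite{Simon}.

Section~2 collects facts on measures and direct integrals. In Section~3 we define pastings along a graph, and Section~4 contains the general form of the main theorem and its proof. Sections~5 and~6 deal with the inverse problem and with random potentials. We treat these two questions for Jacobi matrices only. The appendix is about graphs with cycles.

\subsection*{The results in detail}

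Let $V$ be the set of vertices. A \emph{half-edge} is an edge together with one of its vertices, and $\cI_v$ is the set of half-edges at $v$. Each $h\in\cI_v$ determines a branch at $v$, whose spectral measure we call $\mu_h$. Put $\mu_v:=\sum_{h\in\cI_v}\mu_h$, and let $\mu$ be a finite measure with the same zero sets as $\sum_v\mu_v$.

Let $E$ be the spectral measure of $A$. Fix a finite measure $\sigma$ with respect to which $E$, $\mu$ and the Lebesgue measure $\lambda$ are absolutely continuous, and write $D\nu$ for the density of a measure $\nu$ with respect to $\sigma$. The multiplicity function $N_A$ is defined $\sigma$-a.e., takes values in $\{0,1,\dots,\infty\}$, and is zero where $A$ has no spectral mass. For $v,o\in V$ set
\begin{equation}\label{r}
\begin{aligned}
r_v(x)&:=\#\{h\in\cI_v:\ D\mu_h(x)>0\},\\
r_v^o(x)&:=\#\{h\in\cI_v:\ D\mu_h(x)>0,\ h\text{ does not lead from $v$ towards }o\}.
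\end{aligned}
\end{equation}
In particular $r_o^o=r_o$. We write $t_+:=\max\{t,0\}$. The indices $s$, $sc$, $ac$ refer to the decomposition of a measure with respect to $\lambda$.

\begin{theorem}\label{T1}
Let $A$ be given by the data $(1)$--$(3)$. Let $E_{s,ac}$ and $E_{s,s}$ be the parts of $E_s$ which are absolutely continuous and singular with respect to $\mu$. Then the following hold, with $o$ an arbitrary vertex.
\begin{enumerate}[{\rm(I)}]
\item $E_{s,ac}\sim\one_{X_{>1}}\cdot\mu_s$, where $X_{>1}:=\{x:\ r_v(x)\geq2\text{ for some }v\}$.
\item $N_A(x)=\sum_{v\in V}(r^o_v(x)-1)_+$ for $\mu_{o,s}$-a.a.\ $x$.
\item $N_A(x)=1$ for $E_{s,s}$-a.a.\ $x$.
\item $N_A(x)=r_o(x)+\sum_{v\neq o}(r^o_v(x)-1)_+$ for $\lambda$-a.a.\ $x$.
\end{enumerate}
\end{theorem}

\noindent
As $o$ varies, (II) covers all of $E_{s,ac}$. The general version is Theorem~\ref{main}.

A \emph{Jacobi matrix} on a locally finite simple graph is the operator
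\begin{equation}\label{J}
(Jf)(v)=b_vf(v)+\sum_{w\sim v}a_{vw}f(w),\qquad b_v\in\R,\quad a_{vw}=a_{wv}\in\R\setminus\{0\},
\end{equation}
on its maximal domain in $\ell^2(V)$. Its restriction to a set $K$ of vertices is denoted by $J_K$. For an infinite, locally finite tree $T$ and a finite set $F\subseteq V$, let $c(F)$ be the number of infinite components of $T\setminus F$. Thus $\sup_Fc(F)$ is the number of ends of $T$. Set
\[
p(T):=\sup_F\big(c(F)-\#F\big)\in\{1,2,\dots,\infty\}.
\]

\begin{theorem}\label{T2}
Let $T$ be an infinite, locally finite tree.
\begin{enumerate}[$(i)$]
\item The singular continuous spectrum of a selfadjoint Jacobi matrix on $T$ has multiplicity at most $p(T)$.
\item Every bounded selfadjoint operator in a separable space, with purely singular continuous spectrum of multiplicity at most $p(T)$, is unitarily equivalent to the singular continuous part of a bounded Jacobi matrix on $T$ with positive $a_{vw}$.
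\end{enumerate}
\end{theorem}

\noindent
We have $p(T)=1$ exactly when $T$ has at most two ends, so these are the trees on which Kac' theorem holds for the singular continuous spectrum. If $T$ has $n\geq2$ ends, then $p(T)\leq n-1$. This inequality can be strict: two adjacent vertices with two half-lines each give $n=4$ and $p(T)=2$. The number $p(T)$ is the analogue of the maximal eigenvalue multiplicity on a finite tree, found by Johnson and Leal Duarte \cite{JLD}.

\begin{theorem}\label{T3}
Let $T$ be a locally finite tree, let the $a_{vw}$ be fixed, and let the $b_v$ be independent random variables such that $J$ is almost surely selfadjoint. Put $\theta_v:=1-\max_t\PP(b_v=t)$, and assume that
\begin{equation}\label{ray}
\sum_{v\in R}\theta_v=\infty\qquad\text{for every infinite simple path $R$ in $T$.}
\end{equation}
Let $\Sigma$ be the countable set of those $x$ which, with positive probability, are eigenvalues of $J_K$ for some finite $K$. Then:
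\begin{enumerate}[$(i)$]
\item If $\rho$ is a fixed finite measure with $\rho(\Sigma)=0$, then $E_s\perp\rho$ almost surely.
\item Almost surely the singular spectrum of $J$ outside $\Sigma$ is simple. In particular the singular continuous spectrum is simple.
\end{enumerate}
\end{theorem}

\noindent
Condition \eqref{ray} says that along each infinite path the joint law of the potential has no atoms. It holds for every nonconstant i.i.d.\ potential, also after multiplication by nonzero factors which decay arbitrarily fast. For absolutely continuous distributions, simplicity of the singular spectrum is a theorem of Jak\v si\'c and Last \cite{JL}, which is not confined to trees. A statement of type $(i)$ for ergodic operators on $\mathbb Z$ appears in \cite{DS}.

\section{Preliminaries}

\subsection{Measures and Herglotz functions}

The \emph{measure of} a Herglotz function $m$ is the measure $\nu$ in
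\[
m(z)=a+bz+\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\,d\nu(t).
\]
The normalization in \cite{SW14} differs by the factor $1+t^2$, which affects none of our statements. We use the classical facts that $\nu_s$ is carried by the set where $\IM m(x+i\varepsilon)\to\infty$ as $\varepsilon\downarrow0$, and that $\nu_{ac}$ has Lebesgue density $\pi^{-1}\IM m(x+i0)$. The following result is needed only in Section~6.

\begin{theorem}[\cite{Pol}]\label{Pol}
Let $\nu$ be a finite positive measure and $f\in L^1(\nu)$. Then for $\nu_s$-a.a.\ $x$
\[
\lim_{\varepsilon\downarrow0}\ \int\frac{f(t)\,d\nu(t)}{t-x-i\varepsilon}\bigg/\int\frac{d\nu(t)}{t-x-i\varepsilon}=f(x).
\]
\end{theorem}

\subsection{Multiplicity and functionals}

Let $B$ be a selfadjoint relation in a separable Hilbert space, $B_{op}$ its operator part, and $E$ the spectral measure of $B_{op}$. Let $\sigma$ be a finite measure with $E\ll\sigma$. By the spectral theorem \cite[Chapter~7]{BS}, $B_{op}$ is the multiplication by $x$ in a direct integral $\int^\oplus\cH(x)\,d\sigma(x)$, and $N_B(x)=\dim\cH(x)$. We do not distinguish between different infinite dimensions.

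Let $\phi$ be a continuous linear functional on the graph $B$. By the Riesz theorem there is an essentially unique measurable field $\phi_x\in\cH(x)^*$ with $\int\|\phi_x\|^2(1+x^2)^{-1}d\sigma<\infty$ and
\begin{equation}\label{rep}
\phi(f;B_{op}f)=\int\phi_x\big(f(x)\big)\,d\sigma(x),\qquad f\in\dom B.
\end{equation}
We call $\|\phi_x\|^2\cdot\sigma$ the \emph{spectral measure of $\phi$}. It does not depend on $\sigma$. A countable family $\Phi=(\phi_i)_{i\in I}$ of such functionals yields maps $\Phi_x:\cH(x)\to\C^I$.

\begin{lemma}\label{common}
Let $B,B'$ be selfadjoint relations in the same space, with $E,E'\ll\sigma$. Let $\Phi,\Phi'$ be families of continuous functionals on them, with a common countable index set. Let $\Psi,\Psi'$ be subfamilies which have the same kernel $S\subseteq B\cap B'$, and assume that $\Phi=\Phi'$ on $S$. Then
\[
\Phi_x(\ker\Psi_x)=\Phi'_x(\ker\Psi'_x)\qquad\text{for $\sigma$-a.a.\ }x.
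\]
\end{lemma}

\begin{proof}
The space $K:=\int^\oplus\ker\Psi_x\,d\sigma$ reduces $B$. The part $B_K$ of $B$ in $K$ is a selfadjoint operator, and $B_K\subseteq S\subseteq B'$ by \eqref{rep}. So the resolvents of $B'$ and $B_K$ agree on $K$. Hence $K$ reduces $B'$, and $E'(\Delta)=E(\Delta)$ on $K$ for all Borel sets $\Delta$.

For $f\in\dom B_K$, apply \eqref{rep} for $B'$ to all vectors $E(\Delta)f$. This shows that $f$ lies in $K':=\int^\oplus\ker\Psi'_x\,d\sigma$. Thus $K\subseteq K'$, and by symmetry $K=K'$.

The identity of $K$ is a unitary map between these two direct integrals which intertwines the multiplication operators. It is therefore given by unitary maps $Q_x:\ker\Psi_x\to\ker\Psi'_x$. Since $\Phi$ and $\Phi'$ agree on all vectors $E(\Delta)f$ as above, we have $\Phi_xf(x)=\Phi'_xQ_xf(x)$ a.e. Letting $f$ run through a countable dense subset of $\dom B_K$ gives $\Phi_x=\Phi'_xQ_x$ on $\ker\Psi_x$ a.e.
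\end{proof}

\section{Boundary relations on a graph}

\subsection{Boundary relations and their measures}

We recall what we need from \cite{DHMS}, in the terminology of \cite[Section~3]{SW14}. A boundary relation $\Gamma$ for $S^*$ with boundary space $\C^d$ relates pairs $(f;g)\in S^*$ to boundary values $(\alpha;\beta)\in\C^d\times\C^d$. It satisfies Green's identity
\[
(g,f')-(f,g')=(\beta,\alpha')-(\alpha,\beta'),
\]
and $S$ is the set of pairs related to $(0;0)$. The symmetric relation $S$ is \emph{simple} if $\bigcap_{z\notin\R}\ran(S-z)=\{0\}$.

Let $d=1$. Then $\Gamma$ is of \emph{function type} if the zero pair is not related to any $(0;\beta)$ with $\beta\neq0$. In this case the condition $\alpha=0$ defines a selfadjoint relation $A_0$. For nonreal $z$ there is a vector $\gamma_z$ such that $(\gamma_z;z\gamma_z)$ has boundary values $(1;m(z))$. The Weyl function $m$ is a Herglotz function, and $\IM m(z)=\IM z\,\|\gamma_z\|^2$. A single-valued $\Gamma$ is called a \emph{boundary function}. It is continuous and has $\IM m(i)>0$.

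\begin{lemma}\label{weyl}
Let $d=1$ and let $\Gamma$ be of function type. Then $\beta$ is a continuous functional on $A_0$, and its spectral measure is the measure of $m$.
\end{lemma}

\begin{proof}
On $A_0$ Green's identity gives $\beta=(g-\bar zf,\gamma_z)$, so $\beta$ is continuous. Taking $f=0$, we see that the component of $\gamma_z$ in $\mul A_0$ does not depend on $z$. By \eqref{rep} the other component has norm $\|\beta_x\|/|x-z|$ in $\cH(x)$. Hence, with a constant $b\geq0$,
\[
\frac{\IM m(z)}{\IM z}=b+\int\frac{\|\beta_x\|^2}{|x-z|^2}\,d\sigma(x).\qedhere
\]
\end{proof}

\subsection{Pasting along a graph}

Consider a connected graph with at most countably many vertices and edges. An edge is either \emph{inner}, with two different vertices, or a \emph{lead}, with one. The graph is a \emph{tree} if its inner edges form no cycle.

For each edge $e$ let $S_e$ be a closed symmetric relation in a separable Hilbert space $H_e$. Let $\Gamma_e$ be a boundary relation for $S_e^*$, with one pair of scalar boundary values for each half of $e$. Put $H:=\bigoplus_eH_e$.

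Let $A_{\max}$ consist of all $(f;g)\in H^2$ for which there are numbers $\alpha_v$ and $\beta_h$ with two properties. First, each $\Gamma_e$ relates $(f_e;g_e)$ to the values $(\alpha_v;\beta_h)$ at the halves $h\in\cI_v$ of $e$. Second, all sums
\[
\kappa_v:=\sum_{h\in\cI_v}\beta_h
\]
converge absolutely. For a finite set $U\subseteq V$, let $A_U$ be the restriction of $A_{\max}$ by the conditions
\[
\alpha_v=0\quad(v\in U),\qquad\kappa_v=0\quad(v\notin U).
\]

\begin{definition}\label{pasting}
We call $A:=A_\emptyset$ a \emph{pasting with standard interface conditions} if the following hold.
\begin{itemize}
\item[(Hyp1)] Each $S_e$ is simple.
\item[(Hyp2)] Initial value problems on inner edges are solvable. That is, if $h,h'$ are the halves of $e$ in either order and $\xi\in\C^2$, there are continuous functions $y:\R\to H_e$ and $\eta:\R\to\C^2$ such that $\Gamma_e$ relates $(y(x);xy(x))$ to $\xi$ at $h$ and $\eta(x)$ at $h'$.
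\item[(Hyp3)] The numbers $\alpha_v,\beta_h$ are determined by $(f;g)\in A_{\max}$. Each $A_U$ is selfadjoint, and $\alpha_v,\beta_h$ are continuous on it.
\end{itemize}
\end{definition}

\noindent
By the Banach--Steinhaus theorem the $\kappa_v$ are then continuous on $A_U$ as well. In the following examples the hypotheses amount to no more than selfadjointness of $A$.

\begin{example}[Stars]\label{star}
Take one vertex, with leads of function type for simple relations, at least one of them being a boundary function. Assume that $\sum_h|m_h(i)|<\infty$. For finitely many leads this is the setting of \cite[Theorem~4.1]{SW14}.

The boundary function determines $\alpha$ continuously, and Green's identity gives
\[
\beta_h=(g_h+if_h,\gamma_{h,i})+\alpha\overline{m_h(i)}.
\]
As $\sum_h\|\gamma_{h,\pm i}\|^2<\infty$, the $\beta_h$ are automatically summable. So the Dirichlet relation is the orthogonal sum of those of the leads, and it is selfadjoint. The relation $A$ is symmetric. Moreover $A\mp i$ is onto: solve the Dirichlet problem and add a multiple of $(\gamma_{h,\pm i})_h$, for which $\kappa=\sum_hm_h(\pm i)\neq0$. Thus (Hyp3) holds.
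\end{example}

\begin{example}[Schr\"odinger operators]\label{schr}
For the data $(1)$--$(3)$, let $S_e$ be the minimal operators, $\alpha_v$ the values at the vertices, and $\beta_h$ the outgoing derivatives. Here (Hyp1), (Hyp2) and the continuity of the boundary values are classical.

Assume that $A$ is selfadjoint. An element of $A_U$ differs from an element of $A$ by a function supported near $U$, so $A_U$ is symmetric. Since $A\cap A_U$ has codimension $\#U$ in both $A$ and $A_U$, the operator $A_U$ is selfadjoint.
\end{example}

\begin{example}[Jacobi matrices]\label{jac}
Let $J$ in \eqref{J} be selfadjoint. On the edge $vw$ take $H_e=\{0\}$, and let $\Gamma_e$ prescribe $\beta_h=-a_{vw}\alpha_w$ at the half $h\in\cI_v$, and symmetrically at $w$. Attach to each vertex $v$ one lead with $H_e=\C$, $\alpha=f$ and $\beta=g-b_vf$. Then
\[
A=J,\qquad A_U=J_{V\setminus U}\oplus(\{0\}\times\C^U).
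\]
Removing finitely many edges is a bounded perturbation, so $J_{V\setminus U}$ is selfadjoint. The other hypotheses are immediate.
\end{example}

\subsection{The measures at a vertex}

For a pasting, let $\nu_v$ be the spectral measure of $\alpha_v$ on $A$, and let $\mu_v$ be that of $\kappa_v$ on $A_{\{v\}}$. The next statement is the theorem of Aronszajn and Donoghue \cite{Aron,Don} in our notation.

\begin{lemma}\label{AD}
We have $\nu_{v,s}\perp\mu_{v,s}$ and $\nu_{v,ac}\sim\mu_{v,ac}$.
\end{lemma}

\begin{proof}
If $A=A_{\{v\}}$, both measures vanish. Otherwise $S:=A\cap A_{\{v\}}$ has defect $(1,1)$, and $S^*$ is spanned by $A$ and $A_{\{v\}}$. The form $(g,f')-(f,g')$ is nondegenerate on $S^*/S$. It vanishes on $A=\ker\kappa_v$ and on $A_{\{v\}}=\ker\alpha_v$.

Hence, for some constant $c\neq0$, both $(\alpha_v;c\kappa_v)$ and $(c\kappa_v;-\alpha_v)$ are boundary functions for $S^*$. If $m$ is the Weyl function of the first, then $-1/m$ is that of the second. By Lemma~\ref{weyl} their measures are $|c|^2\mu_v$ and $\nu_v$. Now use the facts recalled in \S2.1.
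\end{proof}

Assume now that the graph is a tree. The \emph{branch} of $h\in\cI_v$ consists of the edge of $h$ and of everything reached through it from $v$. Cutting off an element of $A_{\{v\}}$ to one branch gives again an element of $A_{\{v\}}$. Therefore
\begin{equation}\label{split}
A_{\{v\}}=\bigoplus_{h\in\cI_v}A_h
\end{equation}
with selfadjoint relations $A_h$ on the branches. We let $\mu_h$ be the spectral measure of $\beta_h$ on $A_h$. Since $\kappa_v=\beta_h$ on $A_h$, we have $\mu_v=\sum_{h\in\cI_v}\mu_h$.

In Examples~\ref{star} and \ref{schr}, Lemma~\ref{weyl} shows that $\mu_h$ is the measure of the Weyl function of the branch. In Example~\ref{jac} the leads have $\mu_h=0$. For the half-edge from $v$ to $w$, $\mu_h$ is $a_{vw}^2$ times the spectral measure of the unit vector $\delta_w$ for $J_{V\setminus\{v\}}$.

\section{Computation of the multiplicity}

From now on $\sigma$ is a finite measure which dominates $\lambda$ and the spectral measures of the countably many relations $A_U$. We use the notation \eqref{r}, and put $\chi_o(x):=1$ if $D\nu_o(x)>0$ and $\chi_o(x):=0$ otherwise.

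\begin{theorem}\label{main}
Let $A$ be a pasting with standard interface conditions along a tree, and let $o\in V$. Then
\begin{equation}\label{formula}
N_A(x)=\chi_o(x)+\sum_{v\in V}\big(r_v^o(x)-1\big)_+\qquad\text{for $\sigma$-a.a.\ }x.
\end{equation}
Moreover, the assertions {\rm(I)--(IV)} of Theorem~\ref{T1} hold for $A$.
\end{theorem}

\noindent
The first two stages of the proof apply to every graph.

\stage{Stage 1: Boundary values of generalized eigenvectors.}
Let $\Phi$ be the family of all functionals $\alpha_v,\beta_h,\kappa_v$ on $A_U$, and set
\[
\cF_U(x):=\ran\Phi_x,\qquad\cF(x):=\cF_\emptyset(x).
\]
All these spaces consist of families $u=(\alpha_v,\beta_h,\kappa_v)$ of numbers. A coordinate vanishes identically on $\cF_U(x)$ exactly when the density of its spectral measure vanishes at $x$.

\begin{lemma}\label{fibres}
For $\sigma$-a.a.\ $x$ the following hold.
\begin{enumerate}[$(i)$]
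\item $N_A(x)=\dim\cF(x)$.
\item Let $h\in\cI_v$ and $h'\in\cI_w$ be the halves of an inner edge. If $u\in\cF(x)$ has $\alpha_w=\beta_{h'}=0$, then it has $\alpha_v=\beta_h=0$.
\item For finite sets $U\subseteq U'$,
\[
\{u\in\cF_U(x):\alpha_v=0,\ v\in U'\setminus U\}=\{u\in\cF_{U'}(x):\kappa_v=0,\ v\in U'\setminus U\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Item $(i)$:} The part of $A$ in $K:=\int^\oplus\ker\Phi_x\,d\sigma$ is selfadjoint and contained in $\bigoplus_eS_e$. So each $f\in K$ satisfies $f_e\in\ran(S_e-z)$ for all $e$ and all nonreal $z$. By (Hyp1) we get $K=\{0\}$. Thus $\Phi_x$ is injective a.e.

\step{Item $(ii)$:} Fix $\xi\in\C^2$ and take $y,\eta$ from (Hyp2). Put
\[
L_t(u):=\beta_h\overline{\xi_1}-\alpha_v\overline{\xi_2}+\beta_{h'}\overline{\eta_1(t)}-\alpha_w\overline{\eta_2(t)}.
\]
Let $f=E(\Delta)f$ for a bounded interval $\Delta$. Divide $\Delta$ into $n$ intervals $\Delta_j$ of equal length, and pick $t_j\in\Delta_j$. Green's identity on the edge $e$ and \eqref{rep} give
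\[
\sum_{j=1}^n\Big(\big[(A_{op}-t_j)E(\Delta_j)f\big]_e,\,y(t_j)\Big)=\sum_{j=1}^n\int_{\Delta_j}L_{t_j}\big(\Phi_xf(x)\big)\,d\sigma(x).
\]
The left side is bounded by $Cn^{-1}\sum_j\|E(\Delta_j)f\|\leq Cn^{-1/2}\|f\|$. As $n\to\infty$, the right side tends to $\int L_x(\Phi_xf(x))\,d\sigma$. So this integral vanishes for all such $f$, and hence $L_x\circ\Phi_x=0$ a.e. Apply this with the two unit vectors $\xi$.

\step{Item $(iii)$:} The conditions on the left define in $A_U$ the same subrelation as those on the right define in $A_{U'}$. Apply Lemma~\ref{common}.
\end{proof}

\stage{Stage 2: A filtration.}
Enumerate the vertices as $v_0=o,v_1,v_2,\dots$, so that each $v_k$ with $k\geq1$ is adjacent to an earlier one. Let $\cF^k(x)$ be the space of all $u\in\cF(x)$ whose coordinates $\alpha_v$ and $\beta_h$, $h\in\cI_v$, vanish for $v=v_0,\dots,v_{k-1}$. Set
\[
Z_k(x):=\big\{(\beta_h)_{h\in\cI_{v_k}}:\ u\in\cF^k(x),\ \alpha_{v_k}=0\big\}.
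\]

\begin{lemma}\label{filt}
$N_A(x)=\chi_o(x)+\sum_k\dim Z_k(x)$ for $\sigma$-a.a.\ $x$.
\end{lemma}

\begin{proof}
The spaces $\cF^k$ decrease from $\cF^0=\cF$ and have intersection $\{0\}$. Hence
\[
\dim\cF=\sum_k\dim\big(\cF^k/\cF^{k+1}\big).
\]
Indeed, if the sum is finite, the chain becomes stationary at $\{0\}$, and otherwise both sides are infinite.

The $k$-th quotient is isomorphic to the space of boundary values at $v_k$ of the elements of $\cF^k$. For $k\geq1$ we have $\alpha_{v_k}=0$ on $\cF^k$ by Lemma~\ref{fibres}, $(ii)$, so this space is $Z_k$. For $k=0$ there is one more dimension exactly when $\alpha_o$ does not vanish on $\cF$, that is, when $\chi_o(x)=1$.
\end{proof}

\stage{Stage 3: Counting on a tree.}
\vspace*{-5mm}
\begin{proof}[Proof of Theorem~\ref{main}]
Let $v=v_k$. Call $h\in\cI_v$ \emph{forward} if it does not lead towards $o$, and \emph{resonant} if $D\mu_h(x)>0$. By \eqref{split}, the fibre of $A_{\{v\}}$ at $x$ is the orthogonal sum of the fibres of the $A_h$. On the summand with index $h$ we have $\kappa_v=\beta_h$, and all other coordinates which do not belong to the branch of $h$ vanish. The coordinate $\beta_h$ is nontrivial on this summand exactly when $h$ is resonant. Since $\kappa_v$ is continuous on the fibre, $\kappa_v=\sum_h\beta_h$ on $\cF_{\{v\}}(x)$. By Lemma~\ref{fibres}, $(iii)$,
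\begin{equation}\label{cut}
\{u\in\cF(x):\alpha_v=0\}=\Big\{u\in\cF_{\{v\}}(x):\sum_{h\in\cI_v}\beta_h=0\Big\}.
\end{equation}

So each vector of $Z_k$ is supported on resonant half-edges and has sum zero. If $k\geq1$, the set $\{v_0,\dots,v_{k-1}\}$ is connected. It therefore lies in the branch at $v$ which contains $o$, and it contains the neighbour of $v$ in that branch. By Lemma~\ref{fibres}, $(ii)$, each vector of $Z_k$ is thus supported on forward half-edges.

Conversely, take a vector with sum zero which is supported on finitely many resonant forward half-edges. Choose in the corresponding summands elements with these values $\beta_h$, and add them. By \eqref{cut} the sum belongs to $\cF(x)$. It vanishes at $v_0,\dots,v_{k-1}$, so the given vector belongs to $Z_k$. Therefore
\[
\dim Z_k(x)=(r_v^o(x)-1)_+,
\]
also when $r_v^o(x)=\infty$. Lemma~\ref{filt} now gives \eqref{formula}.

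By Lemma~\ref{AD} we have $\chi_o=0$ $\mu_{o,s}$-a.e., which is (II). The same lemma gives $\chi_o=\min\{r_o,1\}$ $\lambda$-a.e., which is (IV).

For $\mu_s$-a.a.\ $x$ there is a vertex $o$ with $r_o(x)\geq1$. As $V$ is countable, we may use (II) with any such $o$. If $x\in X_{>1}$, choose $o$ with $r_o(x)\geq2$ to get $N_A(x)\geq1$. If $x\notin X_{>1}$, all terms in (II) vanish. This proves (I).

Finally, for $E_{s,s}$-a.a.\ $x$ all $r_v(x)$ are zero and $N_A(x)\geq1$. Then \eqref{formula} gives (III).
\end{proof}

\section{The possible singular continuous parts}

In this section and the next, $J$ is a selfadjoint Jacobi matrix on a locally finite tree. An element of $\cF_U(x)$ is then determined by the function $u(v):=\alpha_v$. This function vanishes on $U$ and solves $Ju=xu$ outside $U$, and $\kappa_y=-\sum_wa_{yw}u(w)$ for $y\in U$.

Once a root is chosen, we write $a_w$ for the coefficient between $w$ and its parent $w^-$. We write $g_v(z)$ for the diagonal resolvent entry at $v$ of the restriction of $J$ to $v$ and its descendants. The Schur complement formula reads
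\begin{equation}\label{rec}
\frac1{g_v(z)}=b_v-z-\sum_{w:\,w^-=v}a_w^2g_w(z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}, $(i)$]
We may disregard the countably many $x$ which are eigenvalues of some $J_K$ with $K$ finite. For $E_{sc}$-a.a.\ remaining $x$ there is a vertex $o$ with $\chi_o(x)=1$. Take it as the root. Let $F$ be a finite set of vertices with $r_v^o(x)\geq2$.

By Lemma~\ref{AD}, every $u\in\cF(x)$ vanishes on $F$. It then also vanishes on each finite component $K$ of $T\setminus F$, since otherwise it would give an eigenvector of $J_K$.

Some $u\in\cF(x)$ has $u(o)\neq0$. If $w$ is joined to its parent $v\in F$ by a resonant half-edge at $v$, then by \eqref{cut} some $u\in\cF(x)$ has $u(w)\neq0$. So $o$ and all these $w$ lie in infinite components of $T\setminus F$. These components are distinct, because each of the named vertices is the one nearest to the root in its component. Hence $c(F)\geq1+\sum_{v\in F}r_v^o(x)$, and therefore
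\[
1+\sum_{v\in F}(r_v^o(x)-1)\leq p(T).
\]
Take the supremum over $F$ and use \eqref{formula}.
\end{proof}

For the converse we first realize cyclic operators. The construction extends that of Leal Duarte \cite{LD} for finite trees. Fix $\ell>0$. We say that a finite measure $\nu$ with compact support \emph{fits} a tree $K$ in the following two cases:
\begin{itemize}
\item $K$ is finite, and $\supp\nu$ has exactly $\#K$ points.
\item $K$ is infinite, and $\supp\nu\cap(\ell,\infty)$ is an infinite sequence decreasing to $\ell$.
\end{itemize}

\begin{lemma}\label{cyclic}
Let the probability measure $\nu$ fit the locally finite tree $K$ with root $o$. Then there is a bounded Jacobi matrix on $K$ with positive $a_{vw}$, for which $\delta_o$ is cyclic and has spectral measure $\nu$.
\end{lemma}

\begin{proof}
Let $\supp\nu\subseteq[-R,R]$ and $\tilde g_o(z):=\int(t-z)^{-1}d\nu(t)$. Then
\[
\frac1{\tilde g_o(z)}=b_o-z-\int\frac{d\tau(t)}{t-z},
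\]
where $b_o$ is the mean of $\nu$, and $\tau$ is a measure on $[-R,R]$ whose mass is the variance of $\nu$. Zeros and poles of $\tilde g_o$ interlace wherever it is meromorphic. So $\tau$ consists of $\#K-1$ atoms if $K$ is finite, and $\tau$ fits $K$ if $K$ is infinite.

We can therefore write $\tau$ as a sum of mutually singular measures $\tau_w$, one for each child $w$ of $o$, such that $\tau_w$ fits the subtree of $w$. Finite subtrees get the right number of atoms. Infinite subtrees get infinitely many atoms each, and one of them also gets the part of $\tau$ on $(-\infty,\ell]$. Put $a_w:=\tau_w(\R)^{1/2}$, and repeat the construction at $w$ with the measure $\tau_w/a_w^2$.

This yields a Jacobi matrix with $|b_v|\leq R$ and $\sum_{w^-=v}a_w^2\leq R^2$, hence of norm at most $3R$. Both families $g_v$ and $\tilde g_v$ satisfy \eqref{rec} and are bounded by $1/\IM z$ in the upper half-plane. Thus
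\[
\sup_v|g_v-\tilde g_v|\leq\frac{R^2}{(\IM z)^2}\sup_v|g_v-\tilde g_v|.
\]
So they agree for $\IM z>R$, and then everywhere. It follows that $\nu_o=\nu$ and that all $r_v^o$ are at most $1$. By \eqref{formula} the multiplicity function is $\chi_o$, which means that $\delta_o$ is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}, $(ii)$]
The given operator is described by a finite singular continuous measure $\rho$, supported in some interval $(-\ell,\ell)$, and a Borel function $N$ with values in $\{1,2,\dots,\infty\}$ and $N\leq p(T)$. Put $I:=[-\ell,\ell]$. Choose a root in $T$. The \emph{top} of a subtree is its vertex nearest to the root.

\step{Step 1; Cutting the tree:}
We find a finite or infinite set $F=\{y_1,y_2,\dots\}$ of vertices, and infinite components $K_j$ of $T\setminus F$, with the following properties.
\begin{enumerate}[$(a)$]
\item The top of $K_j$ is a child of $y_j$, and all neighbours of $K_j$ lie in $U_j:=\{y_1,\dots,y_j\}$.
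\item Every component of $T\setminus F$ has finitely many neighbours.
\item Besides the $K_j$ there are exactly $p(T)$ infinite components $L_1,L_2,\dots$
\end{enumerate}

If $p(T)<\infty$, take a set $F$ of least cardinality with $c(F)-\#F=p(T)$. Each $y\in F$ is adjacent to at least three infinite components, since otherwise it could be dropped from $F$. So one of them has a child of $y$ as its top. Order $F$ by decreasing distance from the root.

If $p(T)=\infty$, then $T$ has infinitely many ends. Starting at the root, always pass to a child whose subtree has infinitely many ends. The resulting path has infinitely many vertices $t_1,t_2,\dots$ at which an infinite side branch leaves it. Put $y_j:=t_{2j}$, and let $K_j$ be an infinite side branch at $y_j$. The components containing $t_1,t_3,\dots$ are infinite, which gives $(c)$.

\step{Step 2; The matrix:}
On each component of $T\setminus F$, rooted at its top, choose a Jacobi matrix by Lemma~\ref{cyclic}. The measures are, up to normalization,
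\[
\rho+\one_I\cdot\lambda+\text{atoms}\quad\text{on }K_j,\qquad
\one_{\{N\geq k\}}\cdot\rho+\one_I\cdot\lambda+\text{atoms}\quad\text{on }L_k,
\]
and they consist of atoms alone on finite components. Number all components, and place the atoms of the $n$-th one in $(\ell,\ell+\frac1n)$. Put $b_y:=0$ for $y\in F$, and give the edges which meet $F$ positive summable coefficients.

The resulting matrix $J$ is bounded. By Weyl's theorem on compact perturbations, $J$ and all $J_{V\setminus U_j}$ have essential spectrum $I$.

\step{Step 3; No new singular continuous spectrum:}
Here we use the Lebesgue background as in \cite[Example~1]{Don}. By $(a)$, $K_j$ is a whole branch at $y_j$ in $T\setminus U_{j-1}$. By \eqref{rec}, the diagonal resolvent entry of $J_{V\setminus U_{j-1}}$ at $y_j$ is thus $-1/m$, where the measure of the Herglotz function $m$ dominates a positive multiple of $\one_I\cdot\lambda$. So $\liminf_{\varepsilon\downarrow0}\IM m(x+i\varepsilon)>0$ at all interior points of $I$, and the measure of $-1/m$ has no singular part there. Outside $I$ this measure is discrete.

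Hence, for $\sigma_{sc}$-a.a.\ $x$, all elements of $\cF_{U_{j-1}}(x)$ vanish at $y_j$. By Lemma~\ref{fibres}, $(iii)$, and induction, we get for all $j$
\begin{equation}\label{Fj}
\cF(x)=\{u\in\cF_{U_j}(x):\ \kappa_{y_1}=\dots=\kappa_{y_j}=0\}.
\end{equation}

\step{Step 4; The multiplicity:}
By $(b)$, for each component $K$ of $T\setminus F$ the matrix $J_K$ is a direct summand of $J_{V\setminus U_j}$ when $j$ is large. (If $F$ is finite, this means $j=\#F$.) So every $u\in\cF(x)$ vanishes on $F$ and restricts to an element of the corresponding space $\cF[K](x)$ of $J_K$. By cyclicity this space has dimension at most one, and its nonzero elements do not vanish at the top of $K$.

The following holds for $\sigma_{sc}$-a.a.\ $x$. If $D\rho(x)=0$, all spaces $\cF[K](x)$ are trivial, and $N_J(x)=0$. If $D\rho(x)>0$, the nontrivial ones belong to the $K_j$ and to the $L_k$ with $k\leq N(x)$.

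In the second case, suppose that $u\in\cF(x)$ vanishes on all $L_k$. Going through $F$ by increasing distance from the root, the equation $\kappa_{y_j}=0$ shows that $u$ vanishes at the top of $K_j$, and hence on $K_j$. So $u=0$, and we conclude that $N_J(x)\leq N(x)$.

On the other hand, let $n\leq N(x)$ be finite and let $j$ be large. Then $\cF_{U_j}(x)$ contains the spaces of $K_1,\dots,K_j,L_1,\dots,L_n$, while \eqref{Fj} imposes $j$ linear conditions. Thus $N_J(x)\geq n$.

So the singular continuous part of $J$ has the spectral type of $\rho$ and the multiplicity function $N$.
\end{proof}

\section{Random potentials}

We turn to Theorem~\ref{T3}. The set $\Sigma$ is countable, because for each finite $K$ the probabilities that $x$ is an eigenvalue of $J_K$ add up, over all $x$, to at most $\#K$.

Choose a root $o$, and write $g_v(x):=\lim_{\varepsilon\downarrow0}g_v(x+i\varepsilon)$ whenever the limit exists. Call a vertex $v$ \emph{tame} at $x$ if $g_v(x)$ exists in $\R$, and the same is true at every descendant $w$ of $v$ for which the limits along the path from $v$ to $w^-$ all exist in $\R\setminus\{0\}$. Thus, if $v$ is tame and $g_v(x)\neq0$, all children of $v$ are tame. Set
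\[
X:=\big\{x\in\R:\ 1/g_o(x+i\varepsilon)\to0,\text{ and all children of $o$ are tame at }x\big\}.
\]
The function $g_v(z)$ is the limit of the corresponding entries for finite subtrees. It is therefore a Borel function of $z$ and of the potential on the subtree of $v$, and the condition $x\in X$ is jointly measurable.

\begin{lemma}\label{carrier}
The measure $\nu_{o,s}$ is carried by $X$.
\end{lemma}

\begin{proof}
We have $|g_o(x+i\varepsilon)|\to\infty$ for $\nu_{o,s}$-a.a.\ $x$. Let $G_w(z):=((J-z)^{-1}\delta_o,\delta_w)$. Restricting the equation $(J-z)G=\delta_o$ to the subtree of $w\neq o$ gives
\[
G_w=-a_wg_wG_{w^-}.
\]
The function $G_w$ is the Cauchy transform of a real measure which is absolutely continuous with respect to $\nu_o$. By Theorem~\ref{Pol}, all quotients $G_w/G_o$ have real limits $\nu_{o,s}$-a.e. If the limit of $G_{w^-}/G_o$ is nonzero, then $g_w(x)$ exists in $\R$. Since $G_{w^-}/G_o$ is the product of the factors $-a_yg_y$ over the vertices $y\neq o$ on the path from $o$ to $w^-$, the children of $o$ are tame.
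\end{proof}

The next statement is the main step. Its proof is related to L\'evy's criterion \cite{Levy} for a series of independent random variables to have no atoms.

\begin{proposition}\label{noatom}
Under the hypotheses of Theorem~\ref{T3}, we have $\PP(x\in X)=0$ for every $x\in\R\setminus\Sigma$.
\end{proposition}

\begin{proof}
Assume that $\PP(x\in X)>0$. By martingale convergence we can fix the values of finitely many $b_v$ in such a way that, for the resulting product measure,
\begin{equation}\label{09}
\PP(x\in X)>0.9.
\end{equation}
We can also arrange that, still almost surely, $J$ is selfadjoint and $x$ is not an eigenvalue of any finite $J_K$. From now on we use this measure. Condition \eqref{ray} remains valid for it.

\step{Step 1; Typical values:}
Consider random variables with values in $\R\cup\{*\}$, where any sum or multiple involving $*$ equals $*$. Call $t\in\R$ the \emph{typical value} of $Y$ if $\PP(Y=t)>0.9$. If a finite sum of independent variables has a typical value, then so has every partial sum, as one sees by conditioning on the other summands. Typical values are additive, because three events of probability greater than $0.9$ intersect.

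Let $Y_w:=g_w(x)$ if $w$ is tame, and $Y_w:=*$ otherwise. We construct a nonrandom subtree $K\ni o$, and numbers $c_w$ for the children of its vertices. We start with $1/c_o:=0$, and maintain that for $v\in K$
\begin{equation}\label{typ}
b_v-x-\sum_{w^-=v}a_w^2Y_w\quad\text{has the typical value }1/c_v.
\end{equation}
For $v=o$ this follows from \eqref{09} and \eqref{rec}. If \eqref{typ} holds at $v$, then $b_v$ and the $Y_w$ have typical values $t_v$ and $c_w$, and
\begin{equation}\label{det}
t_v-x-\sum_{w^-=v}a_w^2c_w=1/c_v.
\end{equation}
Include the child $w$ in $K$ if $c_w\neq0$. On the event $Y_w=c_w$ all children of $w$ are then tame, so \eqref{typ} holds at $w$ by \eqref{rec}.

\step{Step 2; $K$ is infinite:}
Put $u(o):=1$ and $u(w):=-a_wc_wu(w^-)$ for $w\in K\setminus\{o\}$. If $b_v=t_v$ for all $v\in K$, then \eqref{det} gives $J_Ku=xu$. For finite $K$ this event has probability at least $0.9^{\#K}$, which we have excluded.

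\step{Step 3; A single deviation:}
Being infinite and locally finite, $K$ contains an infinite simple path $v_0=o,v_1,\dots$ Put
\begin{equation}\label{s}
s_k(z):=\frac1{g_{v_k}(z)}+a_{v_{k+1}}^2g_{v_{k+1}}(z)=b_{v_k}-z-\sum_{w^-=v_k,\ w\neq v_{k+1}}a_w^2g_w(z).
\end{equation}
For each $n$, the functions $s_0,\dots,s_{n-1},g_{v_n}$ depend on disjoint sets of variables, so they are independent. Say that $k$ \emph{deviates} if $s_k(x+i\varepsilon)$ does not converge to $1/c_{v_k}+a_{v_{k+1}}^2c_{v_{k+1}}$. Let $\xi_k$ be the probability of this event. Step~1 gives $\xi_k<0.1$, and conditioning on all variables except $b_{v_k}$ gives $\xi_k\geq\theta_{v_k}$.

By \eqref{ray} there is $n$ with $\xi:=\sum_{k<n}\xi_k\in[0.4,0.5]$. Consider the event that exactly one $k<n$ deviates and that $g_{v_n}(x)=c_{v_n}$. Its probability is at least
\[
0.9\sum_{k<n}\xi_k\prod_{j<n,\,j\neq k}(1-\xi_j)\geq0.9\,\xi(1-\xi)>0.2.
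\]
By \eqref{09} it meets the event $x\in X$. Take a point of the intersection, and let $k$ be the deviating index. Using \eqref{s} with the indices $n-1,\dots,k+1$, we get $g_{v_{k+1}}(x)=c_{v_{k+1}}$. Starting from $1/g_o\to0$ and using \eqref{s} with the indices $0,\dots,k-1$, we get $1/g_{v_k}\to1/c_{v_k}$. Then $k$ does not deviate, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
If $\rho(\Sigma)=0$, Proposition~\ref{noatom} and Fubini's theorem give $\rho(X)=0$ almost surely. By Lemma~\ref{carrier} we get $\nu_{o,s}\perp\rho$. This holds for every root $o$, and the vectors $\delta_o$ span the space. So $(i)$ follows.

Let $h\neq h'$ be inner half-edges at a vertex $v$. The potentials on their branches are independent. Each branch satisfies the hypotheses, with an exceptional set contained in $\Sigma$. Condition on the branch of $h'$, and apply $(i)$ to the branch of $h$ with $\rho:=\one_{\R\setminus\Sigma}\cdot\mu_{h'}$. As there are countably many such pairs, we find that almost surely $\mu_s(X_{>1}\setminus\Sigma)=0$. By (I), $E_{s,ac}$ is then carried by $\Sigma$, and (III) gives $(ii)$.
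\end{proof}

\begin{remark}
Neither $\Sigma$ nor \eqref{ray} can be omitted. Three leaves at one vertex which receive the same value of the potential produce a multiple eigenvalue. For \eqref{ray}, take three equal half-lines with singular continuous spectrum, joined at one vertex, and alter the $b_v$ independently with summable probabilities less than $1$. With positive probability nothing is altered, and then (II) gives multiplicity $2$.
\end{remark}

\appendix
\section{Graphs with cycles}

On a general graph the half-edges at a vertex need not lead into different branches, and the scalar measures have to be replaced by matrix measures.

Let all degrees be finite. Enumerate the vertices as in Stage~2, and put $U_k:=\{v_0,\dots,v_k\}$. Let $\Psi$ be the finite family of the functionals $\beta_h$ on $A_{U_k}$, where $h$ runs through the half-edges at $U_k$. Then $W_k(x):=\Psi_x\Psi_x^*$ is the density of their matrix spectral measure for this Dirichlet problem.

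\begin{theorem}
Let $A$ be a pasting with standard interface conditions along a connected graph with finite degrees. Then for $\sigma$-a.a.\ $x$
\[
N_A(x)=\chi_o(x)+\sum_k\dim\Big\{\beta\in\ran W_k(x):\ \supp\beta\subseteq\cI_{v_k},\ \sum_h\beta_h=0\Big\}.
\]
The term $\chi_o$ vanishes $\mu_{o,s}$-a.e.
\end{theorem}

\begin{proof}
We have $\ran W_k(x)=\ran\Psi_x$. By Lemma~\ref{fibres}, $(iii)$, with $U=\emptyset$ and $U'=U_k$, the $k$-th space in the sum is $Z_k(x)$. Apply Lemmas~\ref{filt} and~\ref{AD}.
\end{proof}

The measures $\mu_v$, and with them assertion (III), make sense on every graph. The last result shows that trees are the only graphs on which (III) always holds.

\begin{proposition}
On every connected, locally finite simple graph which contains a cycle there is a bounded Jacobi matrix with $\dim\ker J\geq2$ and $\mu_v(\{0\})=0$ for all $v$.
\end{proposition}

\begin{proof}
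Call two vertices equivalent if they are joined by a path of bridges, that is, of edges lying on no cycle. The two vertices of an edge are equivalent only if this edge is a bridge. Choose $u\in\ell^2(V)$ without zeros, whose argument lies in $[0,\pi)$, is constant on each class, and differs between classes. Then $\omega_{vw}:=\IM(\overline{u(v)}u(w))$ vanishes on an edge exactly when it is a bridge.

For each oriented cycle, put the coefficient $1/\omega_{vw}$ on every edge traversed from $v$ to $w$, and zero on all other edges. For each bridge, put the coefficient $1$ on it and zero elsewhere. In both cases $\sum_wa_{vw}\omega_{vw}=0$ for all $v$, so that $\sum_wa_{vw}u(w)/u(v)$ is real. Adding a suitable diagonal, we obtain at most countably many real symmetric matrices $J_n$, each with finitely many nonzero entries, such that $J_nu=0$.

Choose $t_n>0$ decreasing so fast that $J:=\sum_nt_nJ_n$ converges in norm, and that on each edge the first nonzero contribution outweighs all later ones together. Then $J$ is a Jacobi matrix on the given graph. Its kernel contains the linearly independent vectors $u$ and $\bar u$. Since $u$ has no zeros, $\nu_v(\{0\})>0$ for all $v$, and Lemma~\ref{AD} gives $\mu_v(\{0\})=0$.
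\end{proof}

\end{document}
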